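\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathcal M}
\renewcommand{\S}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}

\begin{document}
\title{The optimal H\"older exponent for generalized $p$-harmonious functions in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\let\thefootnote\relax\footnotetext{\emph{Keywords:} mean value property, $p$-harmonious functions, annular decay, metric trees.}}

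\begin{abstract}
Let $\Omega$ be a bounded domain in a geodesic metric measure space with the $\delta$-annular decay property. Let $B_x$ be the closed ball of center $x$ and radius $\varrho(x)$, where $\varrho$ is $L$-Lipschitz, $L\ge1$, and $\lambda\dist(x,\partial\Omega)^\beta\le\varrho(x)\le\varepsilon\dist(x,\partial\Omega)$ with $\varepsilon<1$. We prove that, for every $|\alpha|<1$, the bounded solutions of
\[
u(x)=\frac\alpha2\Big(\sup_{B_x}u+\inf_{B_x}u\Big)+(1-\alpha)\fint_{B_x}u\,d\mu
\]
are locally H\"older continuous, with an explicit exponent. No relation between $\alpha$, $L$, $\varepsilon$ and $\beta$ is required. For $0\le\alpha<1$ the exponent is optimal for all values of the parameters. For $\alpha=1$, H\"older continuity fails in general.
\end{abstract}

\section{Introduction}

The purpose of this paper is to determine how regular a function must be if it satisfies a nonlinear mean value property on one ball around each point of a domain in a metric measure space. We begin with the euclidean background.

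By a classical theorem of Volterra and Kellogg, a function which is continuous on the closure of a bounded domain of $\R^n$ is harmonic as soon as it equals its average over a single ball $B_x$ around each point $x$. To pass from the laplacian to the $p$-laplacian, one combines the average with the mid-range:
\begin{equation}\label{eq}
u(x)=\frac\alpha2\Big(\sup_{B_x}u+\inf_{B_x}u\Big)+(1-\alpha)\fint_{B_x}u\,d\mu,
\end{equation}
where $\mu$ is Lebesgue measure and $\alpha=(p-2)/(p+n)$. The range $0\le\alpha\le1$ thus corresponds to $2\le p\le\infty$. For balls of constant radius, the solutions are the \emph{$p$-harmonious functions} of Manfredi, Parviainen and Rossi \cite{MPR}, which are the values of a variant of the tug-of-war game of \cite{PS}. See \cite{LPS1,LPS2} for their existence and regularity. For $\alpha=1$ and variable radius one obtains the \emph{harmonious functions} of Le Gruyer and Archer \cite{LA}.

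\medskip
The variable radius case with $\alpha<1$ was developed by Arroyo and Llorente. They solved the euclidean Dirichlet problem in \cite{AL1,AL3}, and in \cite{AL2} they proved interior H\"older estimates in metric measure spaces. These estimates require $|\alpha|$ to be small in terms of the Lipschitz constant and the boundary behavior of the radius. The case $\alpha=1$ was left open there. To our knowledge, \cite[Theorem 5.1]{AL2} is the best available result in this setting.

\medskip
We show that H\"older continuity holds in the whole range $|\alpha|<1$, and we find the best exponent for every $0\le\alpha<1$. We also answer the question for $\alpha=1$ in the negative. The estimate refines the argument of \cite{AL2}. Most of the paper is devoted to the examples which prove that it cannot be improved.

\section{Preliminary definitions and main results}

\subsection{Metric measure spaces and admissible radius functions}

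Throughout, $(\X,d)$ is a geodesic metric space, $B(x,r)$ is a closed ball, and $\mu$ is a Borel regular measure which is positive and finite on balls.

\begin{defn}[see \cite{B}]
Let $0<\delta\le1$. The space $(\X,d,\mu)$ has the \emph{$\delta$-annular decay property} if there is $D_\delta\ge1$ such that
\begin{equation}\label{AD}
\mu\big(B(x,R)\setminus B(x,r)\big)\le D_\delta\Big(\frac{R-r}{R}\Big)^\delta\mu(B(x,R))
\end{equation}
whenever $x\in\X$ and $0<r\le R$.
\end{defn}

The case $\delta=1$ implies all the others. Let $\Omega\subset\X$ be a bounded domain with nonempty boundary, and write $d_\Omega(x)=\dist(x,\partial\Omega)$.

\begin{defn}
A function $\varrho\in C(\overline\Omega)$ is an \emph{admissible radius function} if $0<\varrho\le d_\Omega$ in $\Omega$. We write $B_x=B(x,\varrho(x))$.
\end{defn}

As in \cite{AL2}, we consider radius functions such that
\begin{equation}\label{bounds}
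\lambda\, d_\Omega^{\,\beta}\le\varrho\le\varepsilon\, d_\Omega,
\end{equation}
where $\lambda>0$, $\beta\ge1$ and $0<\varepsilon<1$. The upper bound implies that $B_x\subset\Omega$ and that $d_\Omega\ge(1-\varepsilon)d_\Omega(x)$ on $B_x$. For a bounded Borel function $u$ in $\Omega$ we put
\[
\M u(x)=\fint_{B_x}u\,d\mu,\qquad \S u(x)=\frac12\Big(\sup_{B_x}u+\inf_{B_x}u\Big),\qquad \T_\alpha=\alpha\S+(1-\alpha)\M .
\]
We say that $u$ has the \emph{$\alpha$-mean value property} if $\T_\alpha u=u$ at every point of $\Omega$.

\subsection{Main results}

The restrictions imposed on $\alpha$, $\varepsilon$ and $\beta$ in \cite{AL2} amount to a single inequality, so the main theorem of that paper can be stated as follows.

\begin{Thm}[{\cite[Theorem 5.1]{AL2}}]
Suppose that $\X$ is proper and satisfies \eqref{AD}, and that $\varrho$ is $L$-Lipschitz, $L\ge1$, and satisfies \eqref{bounds}. If
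\begin{equation}\label{old}
L|\alpha|<(1-\varepsilon)^\beta,
\end{equation}
then every $u\in C(\overline\Omega)$ with the $\alpha$-mean value property is locally $\delta$-H\"older continuous.
\end{Thm}

Our results involve the number
\begin{equation}\label{gamma0}
\gamma_0=\min\left\{\frac{\log\frac1{|\alpha|}}{\beta\log\frac1{1-\varepsilon}}\ ,\ \frac{\log\frac2{|\alpha|}}{\log(1+L)+\beta\log\frac1{1-\varepsilon}}\right\},
\end{equation}
with $\gamma_0=\infty$ if $\alpha=0$. It is positive whenever $|\alpha|<1$, while \eqref{old} forces $\gamma_0>1$. The first theorem dispenses with \eqref{old}, with properness and with the a priori continuity of $u$.

\begin{theorem}\label{main}
Let $(\X,d,\mu)$ be a geodesic space with the $\delta$-annular decay property, and let $\varrho$ be an $L$-Lipschitz admissible radius function satisfying \eqref{bounds}. Let $|\alpha|<1$ and let $u$ be a bounded Borel function with the $\alpha$-mean value property. If $\gamma_0\ne\delta$, then for all $x,y\in\Omega$
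\[
|u(x)-u(y)|\le C\,(\osc_\Omega u)\; t^{\min\{\delta,\gamma_0\}},\qquad t=\frac{d(x,y)}{\lambda\min\{d_\Omega(x),d_\Omega(y)\}^\beta},
\]
where $C=C(\alpha,L,\varepsilon,\beta,\delta,D_\delta)$. If $\gamma_0=\delta$, the same holds with $t^\delta\log(e+1/t)$ in place of the power of $t$.
\end{theorem}

The second theorem says that this exponent is optimal, even for solutions which are continuous up to the boundary.

\begin{theorem}\label{sharp}
Let $0\le\alpha<1$, $L\ge1$, $0<\varepsilon<1$, $\beta\ge1$, $0<\delta\le1$ and $\gamma>\min\{\delta,\gamma_0\}$. There exist a compact geodesic space with the $\delta$-annular decay property, a domain $\Omega$, an $L$-Lipschitz admissible radius function satisfying \eqref{bounds} for some $\lambda>0$, and a function $u\in C(\overline\Omega)$ with the $\alpha$-mean value property which is not locally $\gamma$-H\"older continuous in $\Omega$.
\end{theorem}

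Together they identify the condition that should replace \eqref{old}.

\begin{cor}
In the setting of Theorem \ref{main}, $u$ is locally $\delta$-H\"older continuous provided that
\[
|\alpha|\max\Big\{1,\frac{(1+L)^\delta}{2}\Big\}<(1-\varepsilon)^{\beta\delta}.
\]
If $0<\alpha<1$, $L\geq1$ and the opposite strict inequality holds, this conclusion is false in general.
\end{cor}

Finally, neither the lower bound in \eqref{bounds} nor the restriction $\alpha<1$ can be omitted.

\begin{theorem}\label{limit}
Let $0<\varepsilon<1$. Each of the following occurs for some compact geodesic space with the $1$-annular decay property, some $1$-Lipschitz admissible radius function $\varrho\le\varepsilon d_\Omega$, and some $u\in C(\overline\Omega)$ with the $\alpha$-mean value property.
\begin{enumerate}[label=\roman*)]
\item For any given $0<\alpha<1$ and any given modulus of continuity $\omega$, the quotient $|u(x)-u(y)|/\omega(d(x,y))$ is unbounded on a compact subset of $\Omega$.
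\item For $\alpha=1$, the radius satisfies \eqref{bounds} with $\beta=1$, and $u$ is not locally H\"older continuous with any exponent.
\end{enumerate}
\end{theorem}

Part i) cannot happen for any Lipschitz constant smaller than $1$ (Corollary \ref{smallL}). The case $\alpha=0$ of Theorem \ref{sharp} contrasts with \cite{AKS}, where the mean value property for \emph{all} radii is shown to imply local Lipschitz continuity in doubling spaces.

We do not decide whether the exponent is optimal for $\alpha<0$, nor whether the logarithm is needed when $\gamma_0=\delta$. Our examples are weighted trees, so they do not exclude better exponents in $\R^n$ with Lebesgue measure.

\section{Basic estimates for $\M$ and $\S$}

In this section $\X$ satisfies \eqref{AD}, $\varrho\le\varepsilon d_\Omega$ is admissible and $L$-Lipschitz, and $u$ is a bounded Borel function in $\Omega$. The first lemma is a form of the estimates in \cite[Section 3]{AL2}; see also \cite{AGG}.

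\begin{lemma}\label{M}
For all $x,y\in\Omega$,
\[
|\M u(x)-\M u(y)|\le 2D_\delta\Big(\frac{(L+2)\,d(x,y)}{\max\{\varrho(x),\varrho(y)\}}\Big)^\delta\osc_\Omega u .
\]
\end{lemma}

\begin{proof}
Write $d=d(x,y)$ and assume $\varrho(x)\ge\varrho(y)$. If $\varrho(y)\le d$, then $\varrho(x)\le(L+1)d$ and the claim is trivial. Otherwise, $B_x$ and $B_y$ both contain $B(x,\varrho(y)-d)$ and are contained in $B=B(x,\varrho(x)+d)$. These two radii differ by at most $(L+2)d$. Extend $u$ to $\X$ by one of its values. The averages of $u$ over $B$ and over a subset $E$ differ by at most $(\osc u)\,\mu(B\setminus E)/\mu(B)$. Apply this to $E=B_x$ and $E=B_y$, and use \eqref{AD}.
\end{proof}

The geometric observation behind the next lemma comes from \cite{LA} and is also used in \cite{AL2}. It is essential for us to keep the two terms apart.

\begin{lemma}\label{S}
Let $d=d(x,y)>0$ and $s=|\varrho(x)-\varrho(y)|/d$. Let $\omega_{x,y}(t)$ be the supremum of $|u(x')-u(y')|$ over $x'\in B_x$, $y'\in B_y$ with $d(x',y')\le t$. Then
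\[
|\S u(x)-\S u(y)|\le\tfrac12\,\omega_{x,y}\big((1+s)d\big)+\tfrac12\,\omega_{x,y}\big((1-s)_+d\big).
\]
\end{lemma}

\begin{proof}
A geodesic from a point of $B_x$ to $y$ enters $B_y$ after a distance at most $(d+\varrho(x)-\varrho(y))_+$. This and the symmetric fact give
\begin{align*}
\sup_{B_x}u-\sup_{B_y}u&\le\omega_{x,y}\big((d+\varrho(x)-\varrho(y))_+\big),\\
\inf_{B_x}u-\inf_{B_y}u&\le\omega_{x,y}\big((d+\varrho(y)-\varrho(x))_+\big).
\end{align*}
Add these inequalities, and then exchange $x$ and $y$.
\end{proof}

\begin{cor}\label{cont}
If $\X$ is proper, $|\alpha|<1$ and $\T_\alpha u=u$, then $u$ is continuous in $\Omega$.
\end{cor}

\begin{proof}
On the compact set $G_n=\{x\in\Omega: d_\Omega(x)\ge(1-\varepsilon)^n\}$ the radius is bounded below, and $B_x\subset G_{n+1}$ for $x\in G_n$. Let
\[
a_n=\lim_{t\to0}\ \sup\{|u(x)-u(y)|: x,y\in G_n,\ d(x,y)\le t\}.
\]
The two lemmas give $a_n\le|\alpha|a_{n+1}$. Since $(a_n)$ is bounded, it vanishes.
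\end{proof}

\section{Regularity of solutions}

\begin{prop}\label{gauge}
Let $\X$ and $\varrho$ be as in the previous section, let $0<|\alpha|<1$, and let $u$ be a bounded Borel function with $\T_\alpha u=u$. Suppose that a function $0<g\le\varrho$ and a constant $0<Q<1$ satisfy $g\ge Qg(x)$ on $B_x$ for every $x\in\Omega$. Let $\gamma_1>0$ be the solution of $\Theta(\gamma_1)=1$, where
\[
\Theta(\gamma)=|\alpha|\,Q^{-\gamma}\max\{1,(1+L)^\gamma/2\}.
\]
Then, with $t=d(x,y)/\min\{g(x),g(y)\}$ and $C=C(\alpha,L,Q,\delta,D_\delta)$,
\[
|u(x)-u(y)|\le C\osc_\Omega u\cdot
\begin{cases}t^{\min\{\delta,\gamma_1\}}&\text{if }\gamma_1\neq\delta,\\ t^\delta\log(e+1/t)&\text{if }\gamma_1=\delta.\end{cases}
\]
\end{prop}

\begin{proof}
Assume that $\osc u=1$ and define
\[
\omega(t)=\sup\big\{|u(x)-u(y)|: d(x,y)\le t\min\{g(x),g(y)\}\big\}.
\]
Then $\omega(0)=0$ and $\omega\le1$. By Lemmas \ref{M} and \ref{S}, with $C_0=4(L+2)D_\delta$,
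\begin{equation}\label{rec}
\omega(t)\le\frac{|\alpha|}2\sup_{0\le s\le L}\Big[\omega\Big(\frac{(1+s)t}Q\Big)+\omega\Big(\frac{(1-s)_+t}Q\Big)\Big]+C_0t^\delta .
\end{equation}

Let $\gamma=\min\{\delta,\gamma_1\}$. We choose a concave nondecreasing function $\Psi$ on $[0,\infty)$ with $\Psi(0)=0$, and constants $c,y_0>0$, such that
\begin{equation}\label{Psi}
\Psi(y)-|\alpha|\,\Psi\big(\Theta(\gamma)y/|\alpha|\big)\ge c\,y^{\delta/\gamma}\qquad(0\le y\le y_0).
\end{equation}
If $\delta<\gamma_1$, then $\Theta(\gamma)<1$ and $\Psi(y)=y$ works. Otherwise $\Theta(\gamma)=1$, and we take $\Psi(y)=y-y^{\delta/\gamma}$ if $\gamma_1<\delta$, and $\Psi(y)=y\log(1/y)$ if $\gamma_1=\delta$. In these two cases $\Psi$ is continued as a constant beyond its maximum point $y_1$, and $y_0=|\alpha|y_1$. Then \eqref{Psi} is an equality, with $c=|\alpha|^{1-\delta/\gamma}-1$ and $c=\log(1/|\alpha|)$ respectively.

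Put $\Phi(t)=A\Psi(t^\gamma)$, where $Ac\ge C_0$ and $A\Psi(y_0)\ge1$. Since $\gamma\le1$,
\[
\tfrac12\big[(1+s)^\gamma+(1-s)_+^\gamma\big]\le\max\{1,(1+L)^\gamma/2\}\qquad(0\le s\le L).
\]
By the concavity of $\Psi$ and \eqref{Psi}, $\Phi$ satisfies the reverse of \eqref{rec} when $t^\gamma\le y_0$. Let $E=\sup_{t\geq0}(\omega-\Phi)\in[0,1]$. Then $\omega(t)-\Phi(t)\le|\alpha|E$ if $t^\gamma\le y_0$, while $\omega(t)\le\Phi(t)$ otherwise. Hence $E\le|\alpha|E$, and so $\omega\le\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\alpha=0$ use Lemma \ref{M}. Otherwise take $g=\lambda d_\Omega^{\,\beta}$ and $Q=(1-\varepsilon)^\beta$ in Proposition \ref{gauge}. Then $\gamma_1=\gamma_0$.
\end{proof}

\begin{cor}\label{smallL}
Assume \eqref{AD}, and let $\varrho$ be any admissible radius function with Lipschitz constant $L<1$. If $0<\gamma\le\delta$ and $|\alpha|<(1-L)^\gamma$, then bounded Borel functions with the $\alpha$-mean value property are locally $\gamma$-H\"older continuous.
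\end{cor}

\begin{proof}
Here $\varrho\le Ld_\Omega$, and we may take $g=\varrho$ and $Q=1-L$.
\end{proof}

\section{A family of weighted trees}

From now on $0\le\alpha\le1$, so $\T_\alpha$ preserves order. Our spaces are trees with their path metric, and measures are given by densities with respect to length.

\subsection{A model problem}

Let $\alpha<1$ and fix $K$ with $(1-\alpha)(K-1)>3\alpha$. There is $\kappa\in(0,1)$ such that
\begin{equation}\label{radial}
\frac\alpha2\Big(\frac1{t-R}+\frac1{t+R}\Big)+(1-\alpha)\frac{\int_{t-R}^{t+R}y^{K-1}dy}{\int_{t-R}^{t+R}y^{K}dy}\le\frac1t\qquad(0<R\le\kappa t).
\end{equation}
Indeed, by scaling we may take $t=1$, and then the left-hand side equals $1+\big(\alpha-(1-\alpha)(K-1)/3\big)R^2+O(R^4)$.

Let $0<r\le\varepsilon\Lambda/3$. Let $Y$ consist of the interval $F=[-\Lambda,\Lambda]$ and a segment $J$ of length $r$, attached by one end at $0$. The domain is $Y\setminus\{\pm\Lambda\}$. We put $\varrho(s)=\min\{r,\varepsilon(\Lambda-|s|)\}$ on $F$ and $\varrho=r$ on $J$. The density on $F$ is $(|s|+r/\kappa)^K$. On $J$ we allow any density for which $Y$ satisfies \eqref{AD} with some $\delta$, for instance one bounded above and below.

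\begin{lemma}\label{model}
There is $V\in C(Y)$ with $\T_\alpha V=V$ which vanishes on $J$ and is odd and nondecreasing on $F$. Moreover $V(\Lambda)=1$, $V>0$ on $(r,\Lambda]$, and $V(r)\ge\nu:=\alpha\kappa/6$.
\end{lemma}

\begin{proof}
Put $t(s)=s+r/\kappa$ and
\[
V_0(s)=\frac{1-t(r)/t(s)}{1-t(r)/t(\Lambda)}\qquad(0\le s\le\Lambda).
\]
By \eqref{radial}, $\T_\alpha V_0\ge V_0$ on $[r,\Lambda)$. Let $\mathcal C$ be the set of functions which vanish on $J$, are odd and nondecreasing on $F$, and lie between $V_0$ and $1$ on $[0,\Lambda]$. It is convex and nonempty. We let $\T_\alpha$ keep the values at $\pm\Lambda$, and claim that it maps $\mathcal C$ into itself.

Let $V\in\mathcal C$. By symmetry $\T_\alpha V$ is odd and vanishes on $J$. On $F$,
\begin{equation}\label{lin}
\S V(s)=\tfrac12\big(V(s-\varrho(s))+V(s+\varrho(s))\big),
\end{equation}
which is nondecreasing. If $0\le s<s'$, then $\M V(s)\ge0$, and adding $B_{s'}\setminus B_s$ to $B_s$ does not lower the average. Neither does the subsequent removal of $B_s\setminus B_{s'}$, because on this set $V\le0$ if $s'\le r$, and $V\le\inf_{B_{s'}}V$ if $s'\ge r$. So $\M V$ is nondecreasing too. Finally, $\T_\alpha V\ge0\ge V_0$ on $[0,r]$ and $\T_\alpha V\ge\T_\alpha V_0\ge V_0$ on $[r,\Lambda)$. This proves the claim.

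By \eqref{lin}, $\T_\alpha$ is affine on $\mathcal C$ and commutes with pointwise limits of sequences. We can therefore use the Markov--Kakutani averaging argument. If $V_n$ is the mean of the first $n$ iterates of an element of $\mathcal C$, then $|\T_\alpha V_n-V_n|\le2/n$. By Helly's theorem, a subsequence converges pointwise to a fixed point $V\in\mathcal C$. It is continuous by Corollary \ref{cont} and the bounds $V_0\le V\le1$. Since $B_r=[0,2r]$,
\[
V(r)\ge\frac\alpha2V_0(2r)\ge\frac\alpha2\cdot\frac\kappa{1+2\kappa}\ge\nu.\qedhere
\]
\end{proof}

What matters below is that $\nu$ does not depend on $r/\Lambda$. The model also shows that the exponent $\delta$ cannot be exceeded.

\begin{prop}\label{deltasharp}
Theorem \ref{sharp} holds when $\gamma>\delta$.
\end{prop}

\begin{proof}
In $Y$ the radius is $\varepsilon$-Lipschitz and satisfies \eqref{bounds} for small $\lambda$. If $\delta=1$, give $J$ constant density. Since $V$ is not constant, it is not locally $\gamma$-H\"older for $\gamma>1$.

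If $\delta<1$, give $J$ the density $d(\cdot,y_0)^{\delta-1}$, where $y_0$ is its midpoint. It suffices to check \eqref{AD} for $R\le\diam Y$, and an annulus of width $\ell$ has length at most $3\ell$. If $d(x,y_0)\ge2R$, the density is comparable to a constant on $B(x,R)$. Otherwise $\mu(B(x,R))\ge cR^\delta$, while a set of length $3\ell$ has measure at most $C\ell^\delta$. So \eqref{AD} holds.

For $s\in F$ near $r/2$, the integral $\int_{B_s}V\,d\mu$ is positive and Lipschitz in $s$. On the other hand, $\mu(B_{r/2})-\mu(B_{r/2+h})=h^\delta/\delta+O(h)$ as $h\downarrow0$. Since $\S V$ is nondecreasing, $V(r/2+h)-V(r/2)\ge ch^\delta$ for small $h>0$.
\end{proof}

\subsection{Construction of the trees}

We use trees whose edge lengths and weights decay geometrically, as in \cite{BBGS}. They contain short segments, called gates. The ball around a point in the middle of a gate will attain its supremum on a gate of the next generation, so that a steep increase of the solution near the boundary is passed back to the first gate. Copies of the model keep the solution almost constant between gates.

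There are two types of tree, one for each term in \eqref{gamma0}:
\[
\text{type (a): }\ \Sigma=\{+,-\},\ \sigma=0;\qquad\qquad\text{type (b): }\ \Sigma=\{+\},\ \sigma=L.
\]
Fix $q\in(1-\varepsilon,1)$, a small $\eta>0$ and a large $W\geq 1$, and put
\[
\eta_j=\eta q^j,\qquad \tau_j=\frac{\eta_{j+1}}{1+\sigma},\qquad \zeta_j=\frac{\eta_j-\eta_{j+1}}4,\qquad \Gamma=\frac{1-\eta-\eta q}{1-q},\qquad\Lambda_j=\Gamma q^{j-1}.
\]
We take $\eta$ so small that $\varepsilon\Gamma\ge1+\eta$. Let $(r_j)_{j\geq0}$ be any nonincreasing sequence with $0<r_j\le\zeta_j$. Except in Lemmas \ref{radius} and \ref{decay}, the constants $c$, $C$ and those in $O(\cdot)$ depend only on $q$ and $L$.

A \emph{word of level $j\geq0$} is a sequence $v=(v_0,\dots,v_j)$ with $v_0=+$ and $v_i\in\Sigma$. Its children are $v+$ and, in type (a), $v-$. To $v$ we associate a \emph{block} $X_v$ made of three pieces.
\begin{itemize}
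\item The \emph{gate} $I_v$ is a copy of $[-\eta_j,\eta_j]$. Its point of coordinate $t$ is denoted by $v(t)$.
\item The \emph{tripod} $P_v$ consists of three legs with a common end. Its free ends $a_v,b_v,z_v$ satisfy
\begin{gather*}
d(a_v,b_v)=q^{j-1}-\eta_{j-1}-\eta_j,\\
d(a_v,z_v)=q^{j-1}+\sigma\tau_{j-1}-r_j,\qquad d(b_v,z_v)=q^j-r_j .
\end{gather*}
Up to $O(\eta_j)$, the respective legs have lengths $q^{j-1}-q^j/2$, $q^j/2$ and $q^j/2$.
\item The \emph{fork} $F_v$ is a copy of $[-\Lambda_j,\Lambda_j]$ whose midpoint is glued to $z_v$.
\end{itemize}
We glue $b_v$ to $v(-v_j\eta_j)$, and $a_{v\pm}$ to $v(\pm\eta_j)$. The completion $\X$ of the resulting tree is compact and geodesic. Let $\Omega$ be obtained from $\X$ by removing the tips of the forks and the points added in the completion. It is a domain, and its boundary is the removed set.

On a block of level $j$ we define
\[
\varrho(x)=\begin{cases}
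q^j+\sigma\min\{t_+,\tau_j\},& x=v(t)\in I_v,\\
d(x,z_v)+r_j,& x\in P_v,\\
\min\{r_j,\varepsilon(\Lambda_j-|s|)\},& x=s\in F_v .
\end{cases}
\]
To define $\mu$, let
\[
Z_v=F_v\cup\{x\in P_v: d(x,z_v)\le2\zeta_j\},\qquad k_j(t)=q^{-jK}(t+r_j/\kappa)^K
\]
(if $\alpha=1$, take $k_j\equiv1$). The density is $4^{-j}$ on $X_v\setminus Z_v$. It is $4^{-j}W$ on the \emph{heavy segment} $\{x\in P_v:\zeta_j<d(x,z_v)\le2\zeta_j\}$, and $4^{-j}k_j(d(x,z_v))$ on the rest of $Z_v$.

The balls $B_x$ with $x\in F_v\cap\Omega$ then lie in a copy of the model $Y$, with $r=r_j$ and $\Lambda=\Lambda_j$. For $\alpha<1$ we denote by $V_j$ the corresponding function of Lemma \ref{model}.

\begin{lemma}\label{radius}
The function $\varrho$ is admissible and $\max\{1,\sigma\}$-Lipschitz, and $\varrho\le\varepsilon d_\Omega$. If $r_j=\zeta_0q^{\beta j}$, then \eqref{bounds} holds for some $\lambda>0$.
\end{lemma}

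\begin{proof}
The formulas agree at the glued points, which gives the Lipschitz bound. Define $\varphi=\Gamma q^j$ on $I_v$. Extend it affinely to the geodesic $[a_v,b_v]$, whose length is $\Gamma q^{j-1}-\Gamma q^j$, then as a constant to the third leg, and as $\min\{\varphi(z_v),\Lambda_j-|s|\}$ to $F_v$. This function is $1$-Lipschitz and tends to $0$ at $\partial\Omega$, so $\varphi\le d_\Omega$.

On the gates, $\varrho\le(1+\eta)q^j\le\varepsilon\varphi$. The inequality $\varrho\le\varepsilon\varphi$ extends to $[a_v,b_v]$ because $\varrho$ is convex there. It extends to the third leg because $\varrho$ decreases towards $z_v$, and then to $F_v$. The last claim holds because $\varrho\ge\min\{r_j,\varepsilon d_\Omega\}$ and $d_\Omega\le Cq^j$ on $X_v$.
\end{proof}

\begin{lemma}\label{decay}
The space $(\X,d,\mu)$ has the $1$-annular decay property.
\end{lemma}

\begin{proof}
Fix $x$ and let $m(R)=\mu(B(x,R))$. This function is absolutely continuous, and $m'(R)$ is almost everywhere the sum of the density over the sphere of radius $R$. It suffices to show that $m'(R)\le Cm(R)/R$ for $R\le\diam\X$, since then $m(r)\ge(r/R)^Cm(R)$. A sphere meets each block in a bounded number of points. On $X_v$ the density is comparable to $4^{-j}k_j(d(\cdot,z_v))\le C4^{-j}$.

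Suppose first that $x\in X_v$ has level $j$ and that $R\le cq^j$, with $c$ small. The ball meets a bounded number of blocks, and the comparison above holds throughout it. Hence $m'(R)\le C4^{-j}k_j(d(x,z_v)+R)$. The ball contains a geodesic of length $R$, and on at least half of it
\[
d(\cdot,z_v)\ge\max\{R/4,\ d(x,z_v)-R\}\ge(d(x,z_v)+R)/9 .
\]
Therefore $m(R)\ge C^{-1}R\,4^{-j}k_j(d(x,z_v)+R)$, as required.

Now let $R>cq^j$, where $j=\infty$ if $x$ lies in no block. Let $i\ge0$ be the least index with $cq^i<R$. Then $i\le j$ and $R$ is comparable to $q^i$. For $l<j$, the block of level $l$ preceding $x$ lies within distance $Cq^l$ of $x$, and its point $a_w$ is at distance at least $q^{l-1}/2$ from $x$. So, for a fixed large integer $n_0$, the ball lies in the subtree issuing from a single block of level $l=(i-n_0)_+$. This gives
\[
m'(R)\le C\sum_{n\ge l}2^{n-l}4^{-n}\le C4^{-i}.
\]
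If $j>i+n_0$, the ball contains a block of level $i+n_0$. Otherwise we apply the first case to $B(x,cq^j)$. Either way $m(R)\ge C^{-1}4^{-i}q^i$.
\end{proof}

\subsection{Description of the balls}

Let $x=v(t)$ have level $j$. Then $B_x=I_v\cup B_x^+\cup B_x^-$, where $B_x^\pm$ consists of the points outside $I_v$ which are reached through $v(\pm\eta_j)$. The one or two tripods having $v(\pm\eta_j)$ as an end are said to be \emph{on the $\pm$ side} of $I_v$. Their levels are $j$ or $j+1$. In type (b), references to the word $v-$ are to be ignored.

\begin{lemma}\label{balls}
Let $\eta$ be small and let $v$ have level $j$.
\begin{enumerate}[label=\roman*)]
\item If $x=v(t)$, then $B_x^\pm$ is covered by the tripods on the $\pm$ side, their forks, the gate $I_{v\pm}$, and initial segments of length $O(\eta_j)$ of the tripods of level $j+2$ attached to that gate. It contains a segment of length $q^j/2$ which lies in a tripod on the $\pm$ side and avoids all the sets $Z_w$.
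\item $B_{v(t)}$ meets $I_{v+}$ in the points of coordinate at most $t+\sigma\min\{t_+,\tau_j\}$, and $I_{v-}$ in those of coordinate at least $t$.
\item $B_{v(t)}^+$ avoids all the sets $Z_w$ if $t\le\tau_j$, and $B_{v(t)}^-$ does so if $t\ge-\tau_j$. If $t\le\eta_j-r_j$, then $B_{v(t)}^+$ avoids all the sets $F_w\setminus\{z_w\}$.
\item If $x\in P_v$, then $B_x\cap F_v=[-r_j,r_j]$, and $B_x$ is contained in $B_{a_v}$ or in $B_{b_v}$. It meets a bounded number of blocks, of levels between $j-1$ and $j+2$. It meets $Z_w$ only if $P_w$ equals $P_v$ or shares an end with it.
\end{enumerate}
\end{lemma}

\begin{proof}
The point of coordinate $t'$ in $I_{v\pm}$ is at distance $q^j\pm(t'-t)$ from $v(t)$. Also, $\varrho(v(t))<d(a_v,b_v)$ for small $\eta$. This gives i) and ii).

The balls $B_{a_w}$ and $B_{b_w}$ extend beyond $z_w$ by exactly $\varrho(z_w)$. On the $+$ side, $B_{v(t)}$ falls short of $B_{v(\eta_j)}$ by at least $\eta_j-t$. On the $-$ side, it falls short of $B_{v(-\eta_j)}$ by $\eta_j+t-\sigma\min\{t_+,\tau_j\}$. For $t\le\tau_j$ and $t\ge-\tau_j$ respectively, these numbers are at least $\eta_j-\eta_{j+1}=4\zeta_j>2\zeta_j+r_j$. This gives iii).

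Each $x\in P_v$ lies on a geodesic $[y,z_v]$ with $y\in\{a_v,b_v\}$. Then $\varrho(x)=\varrho(y)-d(x,y)$, so $B_x\subset B_y$. Now iv) follows from i) and iii) applied to $y$. The only such $y$ which is not in a gate is $a_+$, and its ball lies in $X_+$ together with initial segments of the next tripods.
\end{proof}

\section{Sharpness of the exponent}

\subsection{Existence of a solution close to a step function}

Let $(h_j)$ be positive, decreasing and summable, with $h_{j+1}\ge h_j/2$. We assign a value $c_v$ to each tripod, and values $c_v^\pm$ to the ends of each gate, by the rules
\[
c_+=0,\qquad c_v^{-v_j}=c_v,\qquad c_v^+-c_v^-=h_j,\qquad c_{v\pm}=c_v^\pm .
\]
Thus the tripods on the $\pm$ side of $I_v$ have the value $c_v^\pm$. By Lemma \ref{balls}, the values of the gates and tripods met by a ball lie in
\begin{equation}\label{values}
\begin{aligned}
&[c_v^+,\ c_v^++h_{j+1}]&&\text{for }B_x^+,\ x\in I_v,\\
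&[c_v^--h_{j+1},\ c_v^-]&&\text{for }B_x^-,\ x\in I_v,\\
&[c_v-3h_j,\ c_v+3h_j]&&\text{for }B_x,\ x\in P_v.
\end{aligned}
\end{equation}

Until Section \ref{one} we assume that $0<\alpha<1$ and take
\[
h_j=\theta^j,\qquad 1-\alpha\nu^2/9<\theta<1,\qquad H=5/\nu,\qquad \chi=\alpha(1-\theta)/4 .
\]
For $0<\xi\le\chi/2$ we define the barrier
\[
\ou=\begin{cases}
c_v^++\xi h_j&\text{on }I_v,\\
c_v+\xi h_j&\text{on }P_v,\\
c_v+h_j\big(HV_j+\xi(1-V_j^2)\big)&\text{on }F_v.
\end{cases}
\]
We define $\uu$ by the same formulas with $-\xi$ in place of $\xi$ and $c_v^-$ in place of $c_v^+$. At the ends of a gate we use the formula of the gate. Then $\ou$ is upper semicontinuous and $\uu$ is lower semicontinuous.

A ball centered in a gate or a tripod meets each fork in a symmetric interval, possibly empty. On a fork $F_w$ of level $l$,
\begin{equation}\label{sym}
\tfrac12\big(\ou(s)+\ou(-s)\big)=c_w+\xi h_l\big(1-V_l(s)^2\big)\le c_w+\xi h_l .
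\end{equation}
We use this in two ways for functions $f\le\ou$. It bounds the average of $f$ over the part of such a ball which lies in $F_w$. It also bounds the mid-range of $f$ over the whole ball, whenever the supremum is attained at $s\in F_w$.

\begin{prop}\label{exist}
If $\eta$ and $\xi$ are small enough, and then $W$ is large enough, there is $u\in C(\overline\Omega)$ with $\T_\alpha u=u$ and $\uu\le u\le\ou$. For $v$ of level $j$, the function $u_v(t)=u(v(t))$ satisfies
\begin{equation}\label{gap}
u_v(t)\le c_v^+-\chi h_j\ \ \text{if } t\le\eta_j-r_j,\qquad u_v(t)\ge c_v^-+\chi h_j\ \ \text{if } t\ge-\tau_j .
\end{equation}
Moreover,
\begin{equation}\label{mid}
\S u(v(t)),\ \M u(v(t))\in[c_v^-+\xi h_j,\ c_v^+-\xi h_j]\qquad\text{if }|t|\le\tau_j .
\end{equation}
\end{prop}

\begin{proof}
We check that $\T_\alpha\ou\le\ou$ on each piece of a block $X_v$ of level $j$. The estimates for $\uu$ are obtained in the same way with the signs reversed.

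\emph{Forks.} On the relevant copy of $Y$ we have $\ou=\phi(V_j)$, with $\phi$ concave and increasing on $[-1,1]$. By Jensen's inequality, $\T_\alpha\ou\le\phi(\T_\alpha V_j)=\ou$ on $F_v\cap\Omega$.

\emph{Tripods.} Let $x\in P_v$. At the point $r_j$ of $F_v$ we have $\ou\ge c_v+5h_j$. Off the forks, $\ou\le c_v+4h_j$ on $B_x$, by \eqref{values}. So the supremum is attained at a point $s$ of a fork $F_w$ of level $l$. By Lemma \ref{balls} iv), $c_w=c_v$ and $h_l\le h_j/\theta\le2h_j$. It follows that $HV_l(s)\ge2$, so $V_l(s)\ge\nu/3$. Now \eqref{sym} gives
\[
\S\ou(x)\le c_v+\xi h_j(1-\nu^2/9)/\theta .
\]
Let $E$ be the part of $B_x$ lying in gates or in tripods of value different from $c_v$. It avoids all the sets $Z_w$, so $\mu(E)\le C4^{-j}q^j$. If $E\neq\emptyset$, then $B_x$ contains the heavy segment of $P_v$, whose measure is $4^{-j}W\zeta_j$. By \eqref{values} and \eqref{sym},
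\[
\M\ou(x)\le c_v+\frac{\xi h_j}\theta+\frac{Ch_j}{W\eta}.
\]
Since $1-\alpha\nu^2/9<\theta$, we get $\T_\alpha\ou(x)\le c_v+\xi h_j$ for large $W$.

\emph{Gates.} Let $x=v(t)$. If the supremum of $\ou$ over $B_x$ is attained on a fork of the $\pm$ side, then $\S\ou(x)\le c_v^\pm+\xi h_j$. Otherwise the supremum is at most $c_v^++h_{j+1}+\xi h_j$ and the infimum is at most $c_v^-+\xi h_j$, so
\begin{equation}\label{Sgate}
\S\ou(x)\le c_v^++\xi h_j-(1-\theta)h_j/2 .
\end{equation}
Thus $\S\ou(x)\le\ou(x)$ in all cases. By Lemma \ref{balls} iii), \eqref{Sgate} holds whenever $t\le\eta_j-r_j$.

Next consider $\ou-c_v^+-\xi h_j$ on $B_x$. Its integral over each fork is nonpositive. Off the forks it is nonpositive except on a set of measure $O(\eta)4^{-j}q^j$, where it is at most $h_j$. It is at most $-h_j$ on a segment of $B_x^-$ of measure at least $4^{-j}q^j/8$. Hence, for small $\eta$,
\begin{equation}\label{Mgate}
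\M\ou(x)\le c_v^++\xi h_j-\frac{4^{-j}q^j}{16\,\mu(B_x)}\,h_j .
\end{equation}
This completes the proof that $\T_\alpha\ou\le\ou$.

\emph{The solution.} We use monotone iteration, as in \cite{LPS1}. The operator $\T_\alpha$ preserves lower semicontinuity of bounded functions, by Lemma \ref{M} and because the compact ball $B_x$ depends continuously on $x$ in the Hausdorff distance. So the functions $\T_\alpha^n\uu$ are lower semicontinuous and increase to some $u\le\ou$. Averages and suprema over $B_x$ pass to this limit. So do infima, by lower semicontinuity and compactness. Thus $\T_\alpha u=u$, and $u$ is continuous in $\Omega$ by Corollary \ref{cont}.

The two barriers have the same limit at each tip of a fork. On the subtree issuing from $X_v$, they differ from $c_v$ by at most $(H+2)\sum_{l\ge j}h_l$. Hence $u$ extends continuously to $\overline\Omega$.

Finally, \eqref{gap} and \eqref{mid} follow from \eqref{Sgate}, \eqref{Mgate} and their counterparts for $\uu$. For \eqref{mid} we use that $\mu(B_{v(t)})\le C4^{-j}q^j$ when $|t|\le\tau_j$, by Lemma \ref{balls} iii), and we take $\xi$ small.
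\end{proof}

\subsection{Propagation of increments}

For $v$ of level $j$ write
\[
A_v^+(t)=\sup_{B_{v(t)}}u,\qquad A_v^-(t)=\inf_{B_{v(t)}}u,\qquad M_v(t)=\M u(v(t)),
\]
so that $u_v=\frac\alpha2(A_v^++A_v^-)+(1-\alpha)M_v$. The next lemma shows that an increment of $A_v^+$ is not cancelled by the other terms.

\begin{lemma}\label{mono}
For $\eta$, $\xi$ small enough and $W$ large enough, the following hold.
\begin{enumerate}[label=\roman*)]
\item In type (a), $A_v^+$, $A_v^-$ and $M_v$ are nondecreasing on $[0,\tau_j]$.
\item In type (b), $A_v^+$ and $\frac\alpha2A_v^-+(1-\alpha)M_v$ are nondecreasing on $[0,\tau_j]$.
\item If $0\le t\le\tau_j$, then $u_v\le u_v(t)$ on $[-\eta_j,t]$. In type (a), also $u_v\ge u_v(t)$ on $[t,\eta_j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Constant radius.} Let $0\le t\le\tau_j$ and $t'<t$, and suppose that $\varrho$ is constant between $v(t')$ and $v(t)$. This is always so in type (a), and it is so for $t=0$ in type (b). Put $B=B_{v(t)}$ and $B'=B_{v(t')}$. The ball $B$ meets no fork.

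The set $B\setminus B'$ lies on the $+$ side, so on it $u\ge c_v^+-\xi h_j\ge M_v(t)$, by \eqref{values} and \eqref{mid}. The set $B'\setminus B$ lies on the $-$ side. There $u\le c_v^-+\xi h_j\le M_v(t)$, pointwise off the forks and in average on each fork. Hence $M_v(t')\le M_v(t)$.

The infimum over $B$ is at most $c_v^-+\xi h_j$, so it is attained in $B\cap B'$, and $A_v^-(t')\le A_v^-(t)$. The supremum over $B'$ is at least $c_v^+-\xi h_j$, so it is attained either in $B$ or on a fork of the $-$ side. In the first case $A_v^+(t')\le A_v^+(t)$. The second case does not occur for $t'\ge0$, and when it occurs, \eqref{sym} and \eqref{mid} give
\[
\S u(v(t'))\le c_v^-+\xi h_j\le\S u(v(t)).
\]
In both cases $u_v(t')\le u_v(t)$. Together with the same argument with reversed signs, this proves the lemma in type (a). In type (b), it reduces iii) to ii).

\emph{Proof of ii).} For $0\le t\le\tau_j$ the balls $B_{v(t)}$ avoid all the sets $Z_w$. They expand with speed $L+1$ on the $+$ side and $L-1$ on the $-$ side. In particular $A_v^+$ is nondecreasing.

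We first bound the variation of $A_v^-$. In type (b) no two tripods share an end. So for $x\in P_v$, the part of $B_x$ in the forks is exactly $[-r_j,r_j]\subset F_v$. By \eqref{values} and the choice of $H$, both extrema of $u$ over $B_x$ are attained there. Hence $\S u$ is constant on $P_v$.

If $x,y$ lie on one leg of $P_v$ and outside $Z_v$, then $B_x$ and $B_y$ are nested and contain the heavy segment. Their difference avoids all the sets $Z_w$ and has measure at most $C4^{-j}d(x,y)$. On it, $u$ differs from either average by at most $8h_j$. Therefore $\M u$, and with it $u$, has Lipschitz constant at most $Ch_j/(W\eta q^j)$ on $P_v\setminus Z_v$. The points which enter $B_{v(t)}$ on the $+$ side do not affect the infimum, and those on the $-$ side belong to $P_v\setminus Z_v$. Consequently
\begin{equation}\label{inf}
|A_v^-(t)-A_v^-(t')|\le\frac{Ch_j}{W\eta\,q^j}\,|t-t'|\qquad(t,t'\in[0,\tau_j]).
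\end{equation}

Now we bound $M_v'$ from below. Up to $O(\eta_j)$, the sets $B^\pm_{v(t)}$ have lengths $\ell_\pm q^j$, where $\ell_+=1+q/2$ and $\ell_-=3/2$. Their densities are $4^{-j-1}$ and $4^{-j}$ respectively. Thus
\[
\frac{M_v-c_v^-}{h_j}=\frac{\ell_+}{\ell_++4\ell_-}+O(\eta+\xi),\qquad \frac{c_v^+-M_v}{h_j}=\frac{4\ell_-}{\ell_++4\ell_-}+O(\eta+\xi).
\]
For $0<t<\tau_j$ the sphere has two points on each side, and $u\ge c_v^\pm-\xi h_j$ at those on the $\pm$ side. Differentiating the average, we obtain
\begin{align*}
\mu(B_{v(t)})M_v'(t)&\ge2(L+1)4^{-j-1}(c_v^+-\xi h_j-M_v)+2(L-1)4^{-j}(c_v^--\xi h_j-M_v)\\
&=2\cdot4^{-j}h_j\Big(\frac{(L+1)\ell_--(L-1)\ell_+}{\ell_++4\ell_-}+O(\eta+\xi)\Big).
\end{align*}
The fraction is at least $2/5$ because $\ell_+\le\ell_-$. So $M_v'\ge ch_j/q^j$ for small $\eta$ and $\xi$. Comparing with \eqref{inf} and taking $W$ large proves ii).
\end{proof}

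\begin{prop}\label{jump}
Let $N$ be the number of elements of $\Sigma$. For each $n\ge1$ there are points $x_n,y_n$ in the first gate $I_+$ such that
\[
d(x_n,y_n)=\frac{r_n}{(1+\sigma)^n},\qquad u(x_n)-u(y_n)\ge\frac\chi4\Big(\frac{N\alpha\theta}2\Big)^n .
\]
\end{prop}

\begin{proof}
For $0\le j\le n$ put
\[
t_j=\eta_n(1+\sigma)^{j-n},\qquad t_j'=(\eta_n-r_n)(1+\sigma)^{j-n}.
\]
Then $0<t_j'<t_j\le\tau_j$ for $j<n$. Let $\Delta_j$ be the minimum of $u_v(t_j)-u_v(t_j')$ over the words of level $j$. By Lemma \ref{balls}, if $v$ has level $j$ and $0\le t<\tau_j$, then $B_{v(t)}$ meets no fork and does not reach the far end of $I_{v+}$. Hence
\begin{equation}\label{off}
u\le c_v^++\xi h_j\quad\text{on }B_{v(t)}\setminus I_{v+}.
\end{equation}

Let $v$ have level $n-1$. The ball $B_{v(t_{n-1})}$ contains the point of coordinate $\eta_n$ of $I_{v+}$. This point is an end of $P_{v++}$, so by continuity $A_v^+(t_{n-1})\ge c_{v+}^+-\xi h_n$. On the other hand $c_{v+}^+=c_v^++h_n$, so \eqref{gap} and \eqref{off} give $A_v^+(t_{n-1}')\le c_{v+}^+-\chi h_n$. By Lemma \ref{mono} i) and ii),
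\[
\Delta_{n-1}\ge\frac\alpha2(\chi-\xi)h_n\ge\frac{\alpha\chi}4\theta^n .
\]

Now let $v$ have level $j\le n-2$, and let $0\le(1+\sigma)t\le\tau_{j+1}$. By Lemma \ref{mono} iii), the maximum of $u$ over $B_{v(t)}\cap I_{v+}$ is $u_{v+}((1+\sigma)t)$. By \eqref{gap}, this is at least $c_v^++\chi h_{j+1}\ge c_v^++\xi h_j$. In view of \eqref{off},
\[
A_v^+(t)=u_{v+}((1+\sigma)t).
\]
In type (a), the same argument with reversed signs gives $A_v^-(t)=u_{v-}(t)$. Applying these identities at $t_j$ and $t_j'$, and using Lemma \ref{mono} i) and ii), we get $\Delta_j\ge\frac{N\alpha}2\Delta_{j+1}$. So we may take for $x_n$ and $y_n$ the points of $I_+$ with coordinates $t_0$ and $t_0'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Proposition \ref{deltasharp} we may assume that $\gamma>\gamma_0$, so $\alpha>0$. By \eqref{gamma0}, one of the two types $(N,\sigma)=(2,0)$ or $(1,L)$ satisfies
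\[
\frac{N\alpha}2\Big(\frac{1+\sigma}{(1-\varepsilon)^\beta}\Big)^\gamma>1 .
\]
Choose $q$ close to $1-\varepsilon$ and $\theta$ close to $1$, so that $\frac{N\alpha\theta}2\big((1+\sigma)q^{-\beta}\big)^\gamma>1$. Then choose $\eta$, $\xi$ and $W$ as above, and let $r_j=\zeta_0q^{\beta j}$. By Lemmas \ref{radius} and \ref{decay}, the space and the radius function are as required. By Proposition \ref{jump},
\[
\frac{u(x_n)-u(y_n)}{d(x_n,y_n)^\gamma}\longrightarrow\infty,
\]
and both sequences converge to the midpoint of $I_+\subset\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit} i)]
Use type (a), and let $r_n$ decrease so fast that $\omega(r_n)\le(\alpha\theta)^n/n$. Lemmas \ref{radius} and \ref{decay} and Proposition \ref{jump} give the result.
\end{proof}

\subsection{The case $\alpha=1$}\label{one}

Here the solution can be written down explicitly.

\begin{proof}[Proof of Theorem \ref{limit} ii)]
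Use type (a), with $r_j=\zeta_j$ and $h_j=(j+3)^{-2}$. Put $u=c_v$ on $P_v$ and $u(s)=c_v+5h_js/r_j$ on $F_v$.

For $\eta_{j+1}\le\pm t\le\eta_j$, the ball $B_{v(t)}$ meets only forks on the $\pm$ side. Let $\psi_v(t)$ be the maximum of $|u-c_v^\pm|$ on the part of the ball lying in forks, or $0$ if this part is empty. As $|t|$ runs through $[\eta_{j+1},\eta_j]$, $\psi_v$ is continuous and nondecreasing, and goes from $0$ to at least $5h_{j+1}\ge h_j$. For these $t$ define
\begin{equation}\label{outer}
u_v(t)=c_v^\pm\mp\tfrac12\big(\max\{h_j,\psi_v(t)\}-\max\{h_{j+1},\psi_v(t)\}\big).
\end{equation}
Put $u_v(0)=m_v:=(c_v^++c_v^-)/2$. For $0<|t|<\eta_{j+1}$ define
\begin{equation}\label{inner}
u_v(t)=\tfrac12\big(u_{v+}(t)+u_{v-}(t)\big).
\end{equation}
This recursion reaches \eqref{outer} after finitely many steps.

We have $m_v=(m_{v+}+m_{v-})/2$. So on $[\eta_{n+1},\eta_n]$, with $n\ge j$, the function $u_v-m_v$ is an average of continuous nondecreasing functions going from $h_{n+1}/2$ to $h_n/2$. The situation for negative $t$ is symmetric. Hence $u_v$ is continuous and nondecreasing, $u_v(\pm\eta_j)=c_v^\pm$, and \eqref{inner} holds for all $|t|\le\eta_{j+1}$. Since $\sum h_j<\infty$, $u$ extends continuously to $\overline\Omega$.

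We check that $\S u=u$. On the forks this follows from linearity. For $x\in P_v$, by \eqref{values} both extrema over $B_x$ are attained on forks, where the values are symmetric about $c_v$. So $\S u(x)=c_v$.

For $|t|\le\eta_{j+1}$, the extrema over $B_{v(t)}$ are $u_{v+}(t)$ and $u_{v-}(t)$, by Lemma \ref{balls} and monotonicity, and the equation is \eqref{inner}. For $t\ge\eta_{j+1}$, the extrema off the forks are $c_v^++h_{j+1}$ and $c_v^+-h_j$, and those on the forks, if any are met, are $c_v^+\pm\psi_v(t)$. The equation is then \eqref{outer}. The case $t\le-\eta_{j+1}$ is symmetric.

Finally, on the first gate,
\[
u_+(\eta q^n)-u_+(0)=\frac1{2(n+3)^2}\qquad(n\ge0),
\]
so $u$ satisfies no H\"older condition near the midpoint of $I_+$.
\end{proof}

\end{document}
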